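\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{harris}{Harris' theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}

\title{A short proof of geometric ergodicity of the block Gibbs sampler for Bayesian probit linear mixed models with improper priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Roy (2018) proved that a two-block Gibbs sampler for Bayesian probit linear mixed models with improper priors is geometrically ergodic. They treated full rank designs and indicator designs separately. In this article, one short argument covers both. It combines three elementary facts about the normal draw of the sampler with Harris' ergodic theorem. It also removes the additional numerical condition that Wang and Roy imposed on indicator designs. As a result, under their assumptions on the design and the data, the sampler is geometrically ergodic whenever the posterior is proper. The same proof applies to the Haar PX-DA algorithm.
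\end{abstract}

\noindent\textbf{\textit{key words:}} Data augmentation, Drift condition, Geometric ergodicity, Harris' theorem, Posterior propriety, Probit mixed model

\section{Introduction}

The probit linear mixed model is a standard tool for analyzing correlated binary responses. Its posterior distribution is usually explored by Gibbs sampling, and error estimates for the output depend on how fast the sampler converges.

Let $y_1,\dots,y_n\in\{0,1\}$ be the observed responses. Let $X$ and $Z=(Z_1,\dots,Z_r)$ be known design matrices, where $X$ is $n\times p$, $Z_j$ is $n\times q_j$ and $q=q_1+\dots+q_r$. We collect the regression coefficients $\beta\in\R^p$ and the random effects $u_j\in\R^{q_j}$ in the column vector $\eta=(\beta,u_1,\dots,u_r)$, and write $w_i^T$ for the $i$th row of $W=(X,Z)$. The model is
\[
Y_i\mid\eta,\tau\overset{\text{ind}}{\sim}\text{Bern}\big(\Phi(w_i^T\eta)\big),
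\qquad
u_j\mid\beta,\tau\overset{\text{ind}}{\sim}N(0,\tau_j^{-1}I_{q_j}),
\]
where $\Phi$ is the standard normal distribution function and $\tau\in\R_+^r=(0,\infty)^r$. The prior is
\[
\pi(\beta,\tau)\propto\prod_{j=1}^r\tau_j^{a_j-1}e^{-b_j\tau_j},\qquad a_j\in\R,\quad b_j\ge0.
\]
Throughout, $\nu_j=2a_j+q_j$.

The data augmentation (DA) scheme of \citet{ac} regards $Y_i$ as the indicator that a latent variable $v_i\sim N(w_i^T\eta,1)$ is positive. Given the data, $v$ lies in the orthant
\[
\mathcal Z=\{v\in\R^n: v_i>0\text{ if }y_i=1,\ v_i\le0\text{ if }y_i=0\}.
\]
On $\R^{p+q}\times\mathcal Z\times\R_+^r$, the unnormalized joint posterior density is
\begin{equation}\label{eq:joint}
f(\eta,v,\tau)=e^{-\|v-W\eta\|^2/2}\prod_{j=1}^r\tau_j^{\nu_j/2-1}e^{-\tau_j(2b_j+\|u_j\|^2)/2}.
\end{equation}
The block Gibbs sampler alternates between $(v,\tau)$ and $\eta$.

For probit regression without random effects, \citet{royh} proved geometric ergodicity under a flat prior. \citet{qh} obtained quantitative bounds, in part by studying the chain of latent variables. For normal linear mixed models with improper priors, \citet{romh} established a drift condition for the chain of variance components. \citet{wr} combined the methods of \citet{royh} and \citet{romh} to prove geometric ergodicity for the present model, and \citet{rr21} treated the logistic link. More recently, \citet{dh} studied heavy-tailed linear mixed models with proper priors. They account for rank deficiency one component at a time and use exact fractional normal moments, as we do here.

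The proof of \citet{wr} is the only one we know for their result. It follows the $\eta$-chain, with a different drift function for each of two kinds of design. It uses a block matrix inverse, two matrix lemmas based on \citet{romh}, and a contraction argument over $2^n$ cones taken from \citet{royh}. The drift functions are infinite on a null set, so the proof also verifies the Feller property off that set and then extends the conclusion to the whole space.

Our proof needs none of these steps, because of three changes. First, we follow the $(v,\tau)$-chain, whose drift function is finite everywhere and whose minorization is immediate. Second, we find the contraction in the normal draw instead of the truncated normal draw. There it follows from the Cauchy--Schwarz inequality and a vector supplied by the hypotheses. Third, we observe that the part of $u_j$ that is confounded with $\beta$ is drawn exactly from its prior. This replaces the matrix estimates, and it also removes one hypothesis.

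Some ingredients are borrowed. The use of the variance components as the state, and of their positive and negative powers in the drift function, comes from \citet{romh}. So do the idea of Lemma~\ref{lem:normal}(c), the gamma function inequality \eqref{eq:gamma}, and the observation that geometric ergodicity forces posterior propriety. We prove each of these in the form needed. Apart from textbook facts, the only result we quote is Harris' theorem.

Section~\ref{sec:prop} introduces the conditions and relates them to posterior propriety. Section~\ref{sec:gibbs} recalls the sampler, and Section~\ref{sec:ge} states the main result, Theorem~\ref{thm:ge}. Section~\ref{sec:px} treats parameter expansion, and Section~\ref{sec:disc} has closing comments. The proof of the main result is in Appendices~\ref{app:lem} and~\ref{app:ge}, and does not depend on Appendix~\ref{app:prop}.

\section{Propriety of posterior distributions}\label{sec:prop}

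\citet{wr} consider two kinds of design.
\begin{enumerate}[label=(\Alph*)]
\item $W$ has full column rank.
\item The first column of $X$ is the vector of ones $1_n$. Each row of each $Z_j$ has one entry equal to 1 and all others equal to 0. The matrix $\tilde W$, obtained from $W$ by deleting the first column of every $Z_j$, has full column rank.
\end{enumerate}
To handle them together, define
\[
\U_j=\{x\in\R^{q_j}:Z_jx\text{ is in the column space of }X\},\qquad k_j=\dim\U_j .
\]
Thus $\U_j$ consists of the directions of $u_j$ that are confounded with the fixed effects. Our conditions are the following.
\begin{enumerate}[label=(C\arabic*)]
\item $X$ has rank $p$, and $W\eta=0$ implies $u_j\in\U_j$ for every $j$.
\item There is an $e\in\R^n$ with $W^Te=0$ such that $e_i>0$ if $y_i=1$ and $e_i<0$ if $y_i=0$.
\item $2a_j+q_j>k_j$ for every $j$.
\item $a_j<0$ whenever $b_j=0$.
\end{enumerate}

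For design (A), condition (C1) holds with $k_j=0$. For design (B), let $h_j\in\R^{p+q}$ have intercept $-1$, block $u_j=1_{q_j}$, and zeros elsewhere. The vectors $h_1,\dots,h_r$ are linearly independent and lie in the null space of $W$. They span it, because $\tilde W$ has rank $p+q-r$. Hence $\U_j$ is spanned by $1_{q_j}$, and (C1) holds with $k_j=1$. Also, $W$ and $\tilde W$ have the same column space, so either may be used in (C2). Wang and Roy state (C2) in terms of the positive vector $(|e_1|,\dots,|e_n|)$; it is their (A2) for design (A) and their (B4) for design (B).

We scale $e$ so that $\|e\|=1$ and put $\gamma=\min_i|e_i|>0$. The sign condition in (C2) gives
\begin{equation}\label{eq:sign}
e^Tv=\sum_{i=1}^n|e_i||v_i|\ge\gamma\|v\|\qquad\text{for all $v$ in the closure of }\mathcal Z.
\end{equation}

The next theorem explains the role of (C3) and (C4).

\begin{theorem}\label{thm:prop}
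Assume (C1) and (C2).
\begin{enumerate}[label=(\alph*)]
\item The posterior of the probit model is proper if and only if (C3) and (C4) hold.
\item Replace $\Phi$ by any distribution function $F$. Let $\theta_j=-2a_j$ if $b_j=0$ and $\theta_j=q_j-k_j$ otherwise. If (C3) and (C4) hold and $F$ has a finite absolute moment of order $p+\sum_j\theta_j$, then the posterior is proper.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:prop} contains the proof. For design (B), part (b) is Theorem~1 of \citet{wr}. Further results on propriety can be found in \citet{rr23}.

\section{The two-block Gibbs sampler}\label{sec:gibbs}

From now on assume (C1)--(C4). Let $\Sigma=\Sigma(\tau)=W^TW+\operatorname{diag}(0_{p\times p},\tau_1I_{q_1},\dots,\tau_rI_{q_r})$, so that
\begin{equation}\label{eq:sigma}
\eta^T\Sigma\eta=\|W\eta\|^2+\sum_{j=1}^r\tau_j\|u_j\|^2 .
\end{equation}
This matrix is positive definite because $X$ has rank $p$. For real $\nu>0$, let $\chi^2_\nu$ denote a gamma variable with shape $\nu/2$ and rate $1/2$, and set $\chi_0^2=0$. Reading the conditional distributions off \eqref{eq:joint} gives the sampler of \citet{wr}.

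\medskip
\noindent\textbf{Algorithm 1.} One iteration, starting from $\eta$.
\begin{enumerate}[label=\emph{Step \arabic*.},leftmargin=*]
\item Draw $v$ from $N(W\eta,I_n)$ conditioned on $v\in\mathcal Z$. Independently of $v$ and of each other, draw
\[
\tau_j\sim\frac{\chi^2_{\nu_j}}{2b_j+\|u_j\|^2},\qquad j=1,\dots,r.
\]
\item Draw the new value of $\eta$ from $N(\Sigma^{-1}W^Tv,\Sigma^{-1})$, where $\Sigma=\Sigma(\tau)$.
\end{enumerate}

Let $\mathcal N$ be the Lebesgue null set of those $\eta$ for which some denominator in Step~1 vanishes. On $\mathcal N$ we adopt the convention of Wang and Roy that the $\tau_j$ are independent standard exponential variables.

\section{Geometric ergodicity of the block Gibbs sampler}\label{sec:ge}

Let $K_m(\eta,\cdot)$ be the joint law of the values $(\eta^{(m)},v^{(m)},\tau^{(m)})$ drawn in iteration $m$, when the sampler starts from $\eta^{(0)}=\eta$.

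\begin{theorem}\label{thm:ge}
Under (C1)--(C4), the density \eqref{eq:joint} normalizes to a probability measure $\Pi$, and the block Gibbs sampler is geometrically ergodic. That is, there are $t\in(0,1)$ and a finite function $J$ such that
\begin{equation}\label{eq:ge}
\|K_m(\eta,\cdot)-\Pi\|_{\mathrm{TV}}\le J(\eta)\,t^m\qquad\text{for all }\eta\in\R^{p+q}\text{ and }m\ge1.
\end{equation}
\end{theorem}

Appendix~\ref{app:ge} contains the proof. Taking marginals gives the same bound for the $\eta$-chain. By the discussion in Section~\ref{sec:prop}, we obtain the following special cases.

\begin{corollary}\label{cor:wr}
Assume (C2) and (C4). The block Gibbs sampler is geometrically ergodic if either
\begin{enumerate}[label=(\roman*)]
\item the design is of type (A) and $2a_j+q_j>0$ for every $j$, or
\item the design is of type (B) and $2a_j+q_j>1$ for every $j$.
\end{enumerate}
\end{corollary}

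Part (i) is Theorem~2 of \citet{wr}. Part (ii) is their Theorem~3 with its condition~(2) deleted.

\begin{remark}
The deleted condition asks for an $s\in(0,1]$ with $2s<\min_j\nu_j$ such that
\[
\sum_{j=1}^r\varsigma_j^{\,s}\,E\big[(\chi^2_{\nu_j})^{-s}\big]<1 .
\]
Here $\varsigma_j$ is the trace of the $j$th diagonal block of the orthogonal projection onto $\{u:Zu\text{ is in the column space of }X\}$. For design (B), $\varsigma_j=1$. Since $\nu_j>1$, Jensen's inequality shows that the sum is at least $\sum_j1/\nu_j$.

For example, take a $3\times3$ crossed layout with an intercept, random row and column effects, and one observation per cell, with successes exactly on the diagonal. Put flat priors on the two standard deviations, so that $a_j=-1/2$, $b_j=0$ and $\nu_j=2$. The deleted condition fails. However, (C2) holds with $e$ proportional to $2$ on the diagonal and $-1$ elsewhere, so Corollary~\ref{cor:wr}(ii) applies.
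\end{remark}

\section{The Haar PX-DA algorithm}\label{sec:px}

Building on \citet{lw} and \citet{hm08}, \citet{wr} also propose a parameter expanded algorithm. Let $H=I_n-W\Sigma^{-1}W^T$. Between the two steps of Algorithm~1, their Haar PX-DA algorithm replaces $v$ by $gv$, where $g>0$ and $g^2\sim\chi^2_n/(v^THv)$.

\begin{corollary}\label{cor:px}
Under (C1)--(C4), a bound of the form \eqref{eq:ge} holds for the Haar PX-DA algorithm.
\end{corollary}

The proof of Theorem~\ref{thm:ge} carries over, as we check at the end of Appendix~\ref{app:ge}.

\section{Discussion}\label{sec:disc}

The $(v,\tau)$-chain can escape in three ways, and one hypothesis rules out each. Condition (C2) controls large $\|v\|$. The inequality $k_j<\nu_j$ controls small $\tau_j$. When $b_j=0$, the inequality $\nu_j<q_j$ controls large $\tau_j$. The last two are the same comparison of chi-square degrees of freedom, and by Theorem~\ref{thm:prop} neither can be weakened.

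Condition (C1) covers more than designs (A) and (B). When $r=1$, for instance, it only asks that $X$ have rank $p$. It typically fails for nested random factors, where $u_1$ and $u_2$ are confounded with each other. Such designs are outside the scope of both this article and \citet{wr}.

\appendix
\renewcommand{\thesubsection}{\Alph{subsection}}
\section*{Appendices}

\subsection{Proof of Theorem \ref{thm:prop}}\label{app:prop}

\begin{proof}
Let $\ell(\eta)=\prod_iF(w_i^T\eta)^{y_i}\{1-F(w_i^T\eta)\}^{1-y_i}$. Write $u_j=x_j+d_j$ with $x_j\in\U_j$ and $d_j\in\U_j^\perp$. A translation of $\beta$ absorbs $\sum_jZ_jx_j$, after which $\ell$ depends only on $\tilde\eta=(\beta,d_1,\dots,d_r)$. Integrating out the $x_j$ shows that the posterior mass is a positive multiple of
\[
\int\ell(\tilde\eta)\prod_{j=1}^rI_j(d_j)\,d\tilde\eta,
\qquad
I_j(d)=\int_0^\infty z^{(\nu_j-k_j)/2-1}e^{-z(2b_j+\|d\|^2)/2}\,dz .
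\]
If $\nu_j\le k_j$, then $I_j\equiv\infty$. Otherwise $I_j(d)$ is proportional to $(2b_j+\|d\|^2)^{-(\nu_j-k_j)/2}$, where $\nu_j-k_j=2a_j+\dim\U_j^\perp$. Its integral over $\{d\in\U_j^\perp:\|d\|\le R\}$ is then infinite if $b_j=0\le a_j$, and is at most a constant times $R^{\theta_j}$ in the remaining cases. For $F=\Phi$, the function $\ell$ is positive and continuous, so (C3) and (C4) are necessary.

For sufficiency we view $\ell$ as a probability, following \citet{cs} and \citet{wr}. Let $\delta\in\R^n$ have independent coordinates with distribution $F$. Then $\ell(\tilde\eta)$ is at most the probability that $W\tilde\eta-\delta$ lies in the closure of $\mathcal Z$. On that event, \eqref{eq:sign} gives
\[
\gamma\|W\tilde\eta-\delta\|\le-e^T\delta\le\|\delta\| .
\]
By (C1), $W$ is injective on $\R^p\times\U_1^\perp\times\dots\times\U_r^\perp$, so the event implies $\|\tilde\eta\|\le c\|\delta\|$ for a constant $c$. By Tonelli's theorem, the posterior mass is at most a constant times $E\|\delta\|^{p+\sum_j\theta_j}$. This proves (b). It also completes (a), since $\Phi$ has all moments.
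\end{proof}

\subsection{Two lemmas}\label{app:lem}

There is one lemma for each step of Algorithm~1.

\begin{lemma}\label{lem:trunc}
In Step 1, $E(\|v\|^2\mid\eta)\le\|W\eta\|^2+2n$.
\end{lemma}

\begin{proof}
Put $\mu=w_i^T\eta$. The density of $v_i$ is proportional to $e^{-(x-\mu)^2/2}$ on a half-line with endpoint $0$. Since $xe^{-(x-\mu)^2/2}$ vanishes at both ends, integration by parts gives $E[v_i(v_i-\mu)]=1$. Now take expectations in $v_i^2\le\mu^2+2v_i(v_i-\mu)$ and sum over $i$.
\end{proof}

Let $P_j$ be the orthogonal projection onto $\U_j$. Let $\lambda=1-\gamma^2<1$, and let $\kappa$ be an upper bound for the eigenvalues of all the matrices $Z_j^TZ_j$.

\begin{lemma}\label{lem:normal}
Fix $(v,\tau)\in\mathcal Z\times\R_+^r$ and draw $\eta$ as in Step 2. Then
\begin{enumerate}[label=(\alph*)]
\item $E\|W\eta\|^2\le\lambda\|v\|^2+p+q$;
\item $\tau_j\|P_ju_j\|^2$ has the $\chi^2_{k_j}$ distribution;
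\item $(\tau_j+\kappa)\|u_j\|^2$ is stochastically at least as large as $\chi^2_{q_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\hat\eta=\Sigma^{-1}W^Tv$ and $\tilde v=v-(e^Tv)e$. By $W^Te=0$, the Cauchy--Schwarz inequality and \eqref{eq:sigma},
\[
\hat\eta^T\Sigma\hat\eta=v^TW\hat\eta=\tilde v^TW\hat\eta\le\|\tilde v\|\,(\hat\eta^T\Sigma\hat\eta)^{1/2}.
\]
Together with \eqref{eq:sign}, this gives
\begin{equation}\label{eq:contract}
\hat\eta^T\Sigma\hat\eta\le\|\tilde v\|^2=\|v\|^2-(e^Tv)^2\le\lambda\|v\|^2 .
\end{equation}
Finally, $E\|W\eta\|^2\le E(\eta^T\Sigma\eta)=\hat\eta^T\Sigma\hat\eta+p+q$.

(b) Let $x\in\U_j$. By the definition of $\U_j$, there is an $h$ with $Wh=0$ whose $u_j$-block is $x$ and whose other random effect blocks are zero. Then $h^T\Sigma\eta=\tau_jx^Tu_j$. Since $\Sigma\eta\sim N(W^Tv,\Sigma)$, this variable is normal with mean $h^TW^Tv=0$ and variance $h^T\Sigma h=\tau_j\|x\|^2$. As $x$ was arbitrary, $\sqrt{\tau_j}\,P_ju_j$ is a standard normal vector in $\U_j$.

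(c) Condition on all coordinates of $\eta$ outside $u_j$. Then $u_j$ is normal, and its precision matrix is the diagonal block $Z_j^TZ_j+\tau_jI$ of $\Sigma$. So its covariance matrix is at least $(\tau_j+\kappa)^{-1}I$. Hence $\sqrt{\tau_j+\kappa}\,u_j$ has the law of $\zeta+\omega$, with $\zeta\sim N(0,I_{q_j})$ and $\omega$ independent of $\zeta$. Given $\omega$, the variable $\|\zeta+\omega\|^2$ is noncentral chi-square. It is therefore a mixture of $\chi^2_{q_j+2i}$ variables, $i\ge0$, each of which dominates $\chi^2_{q_j}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ge}}\label{app:ge}

We use the usual drift and minorization theorem in the following form \citep[Theorem~1.2]{hm11}.

\begin{harris}
Let $Q$ be a Markov transition function on a measurable space $\mathsf S$, and let $V:\mathsf S\to[0,\infty)$ be measurable. Suppose that $QV\le\rho V+L_0$ for some $\rho\in(0,1)$ and $L_0<\infty$. Suppose also that for each $R>0$ there are $\epsilon>0$ and a probability measure $\psi$ with $Q(\xi,\cdot)\ge\epsilon\psi(\cdot)$ whenever $V(\xi)\le R$. Then $Q$ has a unique invariant probability measure $\pi_*$, and there are $B<\infty$ and $t\in(0,1)$ such that
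\begin{equation}\label{eq:harris}
\|Q^m(\xi,\cdot)-\pi_*\|_{\mathrm{TV}}\le B\{1+V(\xi)\}\,t^m\qquad\text{for all }\xi\in\mathsf S,\ m\ge0.
\end{equation}
\end{harris}

\begin{proof}[Proof of Theorem \ref{thm:ge}]
Let $\mathsf S=\mathcal Z\times\R_+^r$. From $\xi=(v,\tau)\in\mathsf S$, draw $\eta$ by Step~2 and then $\xi'=(v',\tau')$ by Step~1. Let $Q$ be the transition function of the move $\xi\to\xi'$. Note that $\eta\notin\mathcal N$ almost surely.

\medskip\noindent\textbf{Choice of exponent.}
Let $M_\nu(z)=E[(\chi^2_\nu)^z]$, which equals $2^z\Gamma(\nu/2+z)/\Gamma(\nu/2)$ for $\nu>0$ and $z>-\nu/2$. Let $s>0$. Then $M_\nu(s)$ is strictly increasing in $\nu\ge0$, by the additivity of independent chi-square variables. Hence
\begin{equation}\label{eq:gamma}
M_\nu(s)M_{\nu'}(-s)=\frac{M_\nu(s)}{M_{\nu'-2s}(s)}<1\qquad\text{if }0\le\nu<\nu'-2s .
\end{equation}
By (C3) and (C4), we can fix $s\in(0,1)$ such that $k_j<\nu_j-2s$ for all $j$, and $\nu_j<q_j-2s$ whenever $b_j=0$. By \eqref{eq:gamma}, there is a $\rho\in(\lambda,1)$ with
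\[
M_{k_j}(s)M_{\nu_j}(-s)\le\rho\ \text{ for all }j,
\qquad
M_{\nu_j}(s)M_{q_j}(-s)\le\rho\ \text{ whenever }b_j=0 .
\]

\medskip\noindent\textbf{Drift.}
In this part, expectations are conditional on $\xi$, and $L>0$ is a sufficiently large constant that does not depend on $\xi$. Lemmas~\ref{lem:trunc} and~\ref{lem:normal}(a) give
\begin{equation}\label{eq:d1}
E\|v'\|^2\le\lambda\|v\|^2+L .
\end{equation}

By (C1), the linear map $\eta\mapsto u_j-P_ju_j$ vanishes on the null space of $W$, so it is a linear function of $W\eta$. Thus $\|u_j\|^2\le\|P_ju_j\|^2+c\|W\eta\|^2$ for a constant $c$. Since $(x+z)^s\le x^s+1+z$ for $x,z\ge0$, parts (a) and (b) of Lemma~\ref{lem:normal} give
\begin{align}
E(\tau_j')^{-s}&=M_{\nu_j}(-s)\,E(2b_j+\|u_j\|^2)^s\nonumber\\
&\le M_{\nu_j}(-s)\big\{M_{k_j}(s)\,\tau_j^{-s}+1+2b_j+cE\|W\eta\|^2\big\}\nonumber\\
&\le\rho\,\tau_j^{-s}+L\|v\|^2+L .\label{eq:d2}
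\end{align}

If $b_j>0$, then $E(\tau_j')^s\le M_{\nu_j}(s)(2b_j)^{-s}$. If $b_j=0$, then Lemma~\ref{lem:normal}(c) gives
\[
E(\tau_j')^s=M_{\nu_j}(s)\,E\|u_j\|^{-2s}\le M_{\nu_j}(s)M_{q_j}(-s)(\tau_j+\kappa)^s .
\]
In both cases,
\begin{equation}\label{eq:d3}
E(\tau_j')^s\le\rho\,\tau_j^s+L .
\end{equation}

Put $\alpha=rL/(\rho-\lambda)$, so that $\alpha\lambda+rL=\alpha\rho$, and define
\[
V(v,\tau)=\alpha\|v\|^2+\sum_{j=1}^r(\tau_j^s+\tau_j^{-s}).
\]
Combining \eqref{eq:d1}--\eqref{eq:d3} yields $QV\le\rho V+(\alpha+2r)L$.

\medskip\noindent\textbf{Minorization.}
The set $\{V\le R\}$ lies in a compact subset of $\R^n\times\R_+^r$. The normal density in Step~2 is positive and jointly continuous in $(\eta,v,\tau)$. It is therefore at least some $\epsilon>0$ on $[0,1]^{p+q}\times\{V\le R\}$. So $Q(\xi,\cdot)\ge\epsilon\psi(\cdot)$ on $\{V\le R\}$, where $\psi$ is the law of the output of Step~1 when $\eta$ is uniform on $[0,1]^{p+q}$. Harris' theorem now gives \eqref{eq:harris}.

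\medskip\noindent\textbf{Conclusion.}
Let $\Lambda$ be the measure on $\mathsf S$ with the positive and finite density $\int f(\eta,\xi)\,d\eta$. It is $\sigma$-finite. It is invariant for $Q$ by Tonelli's theorem, because both steps draw from conditional densities of $f$. Choose a set $O$ with $\Lambda(O)<\infty$ and $\pi_*(O)>0$. By Fatou's lemma,
\[
\Lambda(O)=\lim_{m\to\infty}\int Q^m(\xi,O)\,\Lambda(d\xi)\ge\pi_*(O)\Lambda(\mathsf S).
\]
Hence $\Lambda(\mathsf S)<\infty$, which means that the posterior is proper. By uniqueness, $\pi_*$ is the $\xi$-marginal of $\Pi$.

Now start the sampler at any $\eta\in\R^{p+q}$, and write $\xi^{(m)}=(v^{(m)},\tau^{(m)})$. Then $EV(\xi^{(1)})<\infty$ by Lemma~\ref{lem:trunc} and $2s<\nu_j$; for $\eta\in\mathcal N$ we use $s<1$ instead. By \eqref{eq:harris}, the law of $\xi^{(m)}$ is within $B\{1+EV(\xi^{(1)})\}t^{m-1}$ of $\pi_*$ in total variation. Appending a draw from Step~2 turns these two laws into $K_m(\eta,\cdot)$ and $\Pi$, and does not increase their distance. This proves \eqref{eq:ge}.
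\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:px}]
Regard the rescaling as part of Step~1. By \eqref{eq:contract}, $v^THv=\|v\|^2-\hat\eta^T\Sigma\hat\eta\ge\gamma^2\|v\|^2$. So $g$ is almost surely well defined and $E\|gv\|^2\le n/\gamma^2$. This bound takes the place of Lemma~\ref{lem:trunc}. For fixed $\tau$, the density of $\Lambda$ is proportional to $e^{-v^THv/2}$ on the cone $\mathcal Z$. In polar coordinates, the rescaling redraws $\|v\|$ from its conditional law under $\Lambda$ given $v/\|v\|$ and $\tau$, so it preserves $\Lambda$. The rest of the proof is unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Albert and Chib(1993)]{ac}
Albert, J. H. and Chib, S. (1993). Bayesian analysis of binary and polychotomous response data. \emph{Journal of the American Statistical Association}, 88:669--679.

\bibitem[Chen and Shao(2001)]{cs}
Chen, M.-H. and Shao, Q.-M. (2001). Propriety of posterior distribution for dichotomous quantal response models. \emph{Proceedings of the American Mathematical Society}, 129:293--302.

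\bibitem[de la Cruz and Humeniy(2026)]{dh}
de la Cruz, R. and Humeniy, N. (2026). Geometric ergodicity of Gibbs samplers for linear mixed models with several heavy-tailed random-effect components and unknown tail parameters. arXiv:2611.28413.

\bibitem[Hairer and Mattingly(2011)]{hm11}
Hairer, M. and Mattingly, J. C. (2011). Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, pages 109--117. Birkh\"auser. arXiv:0810.2777.

\bibitem[Hobert and Marchev(2008)]{hm08}
Hobert, J. P. and Marchev, D. (2008). A theoretical comparison of the data augmentation, marginal augmentation and PX-DA algorithms. \emph{The Annals of Statistics}, 36:532--554.

\bibitem[Liu and Wu(1999)]{lw}
Liu, J. S. and Wu, Y. N. (1999). Parameter expansion for data augmentation. \emph{Journal of the American Statistical Association}, 94:1264--1274.

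\bibitem[Qin and Hobert(2019)]{qh}
Qin, Q. and Hobert, J. P. (2019). Convergence complexity analysis of Albert and Chib's algorithm for Bayesian probit regression. \emph{The Annals of Statistics}, 47:2320--2347.

\bibitem[Rao and Roy(2021)]{rr21}
Rao, Y. and Roy, V. (2021). Block Gibbs samplers for logistic mixed models: convergence properties and a comparison with full Gibbs samplers. arXiv:2101.03849.

\bibitem[Rao and Roy(2023)]{rr23}
Rao, Y. and Roy, V. (2023). Necessary and sufficient conditions for posterior propriety for generalized linear mixed models. arXiv:2302.00665.

\bibitem[Rom\'an and Hobert(2012)]{romh}
Rom\'an, J. C. and Hobert, J. P. (2012). Convergence analysis of the Gibbs sampler for Bayesian general linear mixed models with improper priors. \emph{The Annals of Statistics}, 40:2823--2849.

\bibitem[Roy and Hobert(2007)]{royh}
Roy, V. and Hobert, J. P. (2007). Convergence rates and asymptotic standard errors for Markov chain Monte Carlo algorithms for Bayesian probit regression. \emph{Journal of the Royal Statistical Society, Series B}, 69:607--623.

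\bibitem[Wang and Roy(2018)]{wr}
Wang, X. and Roy, V. (2018). Convergence analysis of the block Gibbs sampler for Bayesian probit linear mixed models with improper priors. \emph{Electronic Journal of Statistics}, 12:4412--4439. arXiv:1706.01846.

\end{thebibliography}

\end{document}
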